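\documentclass[leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Oh}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\fm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}

\begin{document}

\title{Entire Functions, Stein Algebras, and a Question of Rubel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each $n\ge 1$ one sentence in the language of rings singles out, among all complex algebras of holomorphic functions, those isomorphic to the full algebra of an $n$-dimensional Stein manifold. In particular, no proper subring of the ring of entire functions that contains $\C[z]$ is elementarily equivalent to it. For the subring of differentially algebraic entire functions this answers a question of Rubel.
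\end{abstract}

\maketitle

\section*{Introduction}

\noindent
By a theorem of Bers~\cite{Be}, the ring of holomorphic functions on a plane domain determines that domain up to conformal or anticonformal equivalence. A good deal of this information is already visible to first-order logic. R.~M.~Robinson~\cite{Ro} proved that the ring $\E$ of entire functions is undecidable. Becker, Henson and Rubel~\cite{BHR}, using a predicate for the constants, developed second-order arithmetic inside the ring of holomorphic functions on a plane domain, and told many domains apart in this way. Huuskonen~\cite{Hu} showed that for plane domains this predicate is not needed.

These results concern the ring of \emph{all} holomorphic functions on a domain. In 1992 Rubel~\cite{Ru} raised a question about a subring, namely the ring $\E_{\mathrm{DA}}$ of entire functions that satisfy a nontrivial algebraic differential equation:

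\begin{question}
Are the rings $\E_{\mathrm{DA}}$ and $\E$ elementarily equivalent?
\end{question}

\noindent
We know of no published answer. The answer is no, and much more is true: \emph{there is a sentence that holds in $\E$ and fails in every ring $R$ with $\C[z]\subseteq R\subsetneq\E$.} For $\E_{\mathrm{DA}}$ alone there is a short argument from H\"older's theorem on the gamma function, given at the end of the paper. That argument says nothing about subrings containing $1/\Gamma$, such as the ring of entire functions of finite order.

Our main result, Theorem~\ref{main}, covers all dimensions and all manifolds. For each $n\ge 1$ it provides a sentence $\sigma_n$ in the language of rings with the following property. Let $R$ be any ring of holomorphic functions on a connected complex manifold~$X$, with $\C\subseteq R$. Then $R$ satisfies $\sigma_n$ if and only if there are an $n$-dimensional Stein manifold $Y$ and a holomorphic map $w\colon X\to Y$ such that $f\mapsto f\circ w$ is an isomorphism from the ring of all holomorphic functions on $Y$ onto $R$. We do not assume that $R$ is closed under limits, differentiation, or composition, and $X$ can have any dimension. The assumption $\C\subseteq R$ cannot be dropped, since $\E$ has countable elementary subrings.

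\medskip\noindent
The plan is to let $R$ describe itself in a copy of arithmetic that it defines. This plan is familiar from the study of finitely generated groups and rings~\cite{AKNS,Ni}, and the use of second-order arithmetic for holomorphic functions goes back to~\cite{BHR}. Two things have to be supplied. First, we need formulas that define $\Z$ and $\C$ on all Stein manifolds of a given dimension; Section~\ref{def} obtains them from Schottky's theorem. Second, in an unknown subring such formulas might define nonstandard integers, or too few real numbers. In Section~\ref{char} we exclude this by finitely many axioms. The formula for the real line is chosen so that it can only define too large a set, and there is no field strictly between $\R$ and $\C$. (The real line is also recovered from zeros of entire functions, in a different structure, in~\cite{DR}.)

\subsection*{Notations and terminology}
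We set $\N=\{0,1,2,\dots\}$. Throughout, $n\ge 1$ is fixed and $N:=2n+1$. Complex manifolds are nonempty and connected unless we say otherwise, and $\Oh(X)$ is the ring of holomorphic functions on the complex manifold $X$. Thus $\E=\Oh(\C)$. For $p\in X$ we put $\fm_p:=\{f\in\Oh(X):f(p)=0\}$. A \emph{function ring on $X$} is a subring of $\Oh(X)$ containing the field $\C$ of constant functions. Every function ring is an integral domain.

Rings are commutative with $1$, and are viewed as structures for the language $\{0,1,+,-,\,\cdot\,\}$. Elementary equivalence is denoted by $\equiv$, and \emph{$0$-definable} means definable without parameters. For a tuple $a=(a_1,\dots,a_k)$ in a ring, $(a)$ is the ideal generated by $a_1,\dots,a_k$.

\section{Preliminaries}\label{prel}

\subsection*{Stein manifolds}
We use the embedding theorem of Remmert, Bishop and Narasimhan, and standard consequences of Cartan's Theorems A and B; see \cite[Chapters~V and~VII]{Ho}.
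\begin{enumerate}
\item[(S1)] Every $n$-dimensional Stein manifold is biholomorphic to a closed submanifold of $\C^N$. Every closed submanifold of $\C^k$ is Stein.
\item[(S2)] Let $Y$ be Stein and $f,a_1,\dots,a_k\in\Oh(Y)$. If at each point of $Y$ the germ of $f$ lies in the ideal generated by the germs of $a_1,\dots,a_k$, then $f\in(a)$.
\item[(S3)] Let $Y$ be a closed submanifold of $\C^k$ of pure dimension $m$, possibly disconnected. Then every holomorphic function on $Y$ extends to an entire function on $\C^k$. Near each $p\in Y$, the set $Y$ is the common zero set of $k-m$ entire functions whose differentials at $p$ are linearly independent.
\end{enumerate}

\begin{lemma}\label{points}
Let $Y$ be a closed submanifold of $\C^N$, with coordinate functions $w=(w_1,\dots,w_N)$, and let $c\in\C^N$. Then $(w-c)=\fm_c$ if $c\in Y$, and $(w-c)=\Oh(Y)$ otherwise. Every finitely generated maximal ideal of $\Oh(Y)$ equals $\fm_p$ for some $p\in Y$.
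\end{lemma}

\begin{proof}
The germs of $w_1-c_1,\dots,w_N-c_N$ generate the unit ideal at each point of $Y\setminus\{c\}$, and the maximal ideal at $c$ if $c\in Y$. Now apply (S2). Again by (S2), finitely many generators of a proper ideal have a common zero $p$, and then this ideal is contained in $\fm_p$.
\end{proof}

\subsection*{Functions omitting two values}
Schottky's theorem says that for each $M>0$ there is a $B>0$ such that every holomorphic function $d$ on the unit disc that omits $0$ and $1$ and has $|d(0)|\le M$ satisfies $|d(t)|\le B$ for $|t|\le 1/2$; see \cite[Chapter~XII]{Co}. It implies that such a function is almost constant if it has high contact with a constant at one point:

\begin{lemma}\label{contact}
Let $Y$ be a complex manifold, $K\subseteq Y$ compact, $p\in Y$, $c\in\C$, and $\varepsilon>0$. Then there is an $m\ge1$ such that $|d-c|<\varepsilon$ on $K$ for every $d\in\Oh(Y)$ that omits $0$ and $1$ and for which $d-c$ vanishes to order at least $m$ at $p$.
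\end{lemma}

\begin{proof}
Suppose that for each $m\ge1$ we have a counterexample $d_m$. Identify a neighborhood of a given point of $Y$ with the unit ball, centered at that point, and let $V$ be the concentric open ball of radius $1/5$. If $q,q'\in V$, then $|q-q'|<2/5$, and the ball of radius $4/5$ about $q$ lies in the unit ball. Applying Schottky's theorem on the complex lines through $q$, we see that if $(d_m)$ is bounded at one point $q\in V$, then it is uniformly bounded on $V$.

Thus the set of points at which $(d_m)$ is bounded is open and closed. It contains~$p$, so $(d_m)$ is locally uniformly bounded on $Y$. Hence a subsequence converges locally uniformly to some $d\in\Oh(Y)$. Then $d-c$ vanishes to infinite order at $p$, so $d=c$. This contradicts $\max_K|d_m-c|\ge\varepsilon$ for all $m$.
\end{proof}

\subsection*{Coding entire functions}
Let $\A$ be the field $\C$ expanded by predicates for $\R$ and $\Z$. Complex conjugation is $0$-definable in $\A$: it sends $a+bj$ to $a-bj$ for $a,b\in\R$ and either square root $j$ of $-1$. So the absolute value is $0$-definable, and limits and partial derivatives of definable functions are definable in the usual way. The next lemma is a standard piece of coding.

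\begin{lemma}\label{code}
There are a set $D\subseteq\C^2$ and a function $F\colon D\times\C^N\to\C$, both $0$-definable in $\A$, such that the functions $F_s:=F(s,\,\cdot\,)$ with $s\in D$ are exactly the entire functions on $\C^N$.
\end{lemma}

\begin{proof}
By G\"odel, every recursive relation on $\N$ is $0$-definable in $\A$. Fix a recursive bijection $\langle\ ,\ \rangle\colon\N^2\to\N$. Say that $t\in\R$ \emph{codes} the sequence $(e_k)$ in $\N$ if for all $k,e\in\N$,
$$e=e_k\quad\Longleftrightarrow\quad \big\lfloor 4^{\langle k,e\rangle}\,t\big\rfloor\text{ is odd.}$$
The right-hand side is a $0$-definable relation between $t,k,e$. Every sequence $(e_k)$ has a code, namely $t=\sum_k4^{-\langle k,e_k\rangle}$.

Fix also a recursive enumeration $(U_e,V_e)$, $e\in\N$, of all pairs of polynomials in $\Q[z_1,\dots,z_N]$, and put $P_{e,j}:=U_e+jV_e$ for $j\in\{i,-i\}$. If $a,b\in\Q^N$, then $P_{e,j}(a+jb)=u+jv$, where $u,v\in\Q$ depend recursively on $e,a,b$. By continuity, the function $(e,j,z)\mapsto P_{e,j}(z)$ on $\N\times\{i,-i\}\times\C^N$ is therefore $0$-definable.

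Let $D$ be the set of pairs $s=(t,j)$ such that $j^2=-1$ and $t$ codes a sequence $(e_k)$ for which $(P_{e_k,j})$ converges locally uniformly on $\C^N$. Let $F_s$ be the limit. Then $D$ and $F$ are $0$-definable, and each $F_s$ is entire. Conversely, every entire function is a locally uniform limit of polynomials over $\Q(i)$.
\end{proof}

\section{Defining the Integers and the Constants}\label{def}

\noindent
In this section $R$ is a function ring. All sets introduced below are defined by formulas that depend only on $n$.

\subsection*{A definition with parameters}
A \emph{point} of $R$ is a maximal ideal of $R$ generated by $N$ elements. We can quantify over points by quantifying over their generators. Put
$$\mathrm P(R)\ :=\ \{d\in R:\ d\text{ and }d-1\text{ are units of }R\}.$$
Let $b=(b_1,\dots,b_N)\in R^N$ and $g\in R$. For $d\in\mathrm P(R)$, let $S(d)$ be the set of points $\fm$ of $R$ such that
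$$(b)\subseteq\fm\qquad\text{and}\qquad u\cdot(d-g)\in b_1R\ \text{ for some }u\in R\setminus\fm.$$
Finally, set
$$\Sigma(b,g)\ :=\ \big\{d\in\mathrm P(R):\ \text{there is no $e\in\mathrm P(R)$ with }S(d)\subsetneq S(e)\big\}.$$
The condition $d\in\Sigma(b,g)$ is expressed by a formula in $d,b,g$.

\begin{prop}\label{integers}
Suppose $R=\Oh(Y)$, where $Y$ is an $n$-dimensional Stein manifold. Then $\Sigma(b,g)=\{2,3,4,\dots\}$ for some $b\in R^N$ and $g\in R$.
\end{prop}

\begin{proof}
By (S1) we can assume that $Y$ is a closed submanifold of $\C^N$, with coordinate functions $w_1,\dots,w_N$. By Lemma~\ref{points} we may identify the points of $R$ with those of~$Y$. Since $n\ge1$, some coordinate is unbounded on $Y$, say $w_1$. Choose $p_0,p_1,\ldots\in Y$ such that the numbers $t_k:=w_1(p_k)$ are distinct and tend to $\infty$.

Choose compact sets $K_0\subseteq K_1\subseteq\cdots$ with union $Y$ and $p_k\in K_k$ for all $k$. Let $(c_k)$ be a sequence in $\{2,3,4,\dots\}$ that takes each of these values infinitely often. Let $m_k$ be given by Lemma~\ref{contact} for $K_k$, $p_k$, $c_k$, and $\varepsilon=1/(k+1)$.

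The theorems of Weierstrass and Mittag-Leffler yield $H,G,\phi_2,\dots,\phi_N\in\E$ such that:
\begin{enumerate}
\item[(i)] the zeros of $H$ are the $t_k$, with multiplicities $m_k$;
\item[(ii)] $G-c_k$ vanishes to order at least $m_k$ at $t_k$, for all $k$;
\item[(iii)] $\phi_l(t_k)=w_l(p_k)$ for all $k$ and $l=2,\dots,N$.
\end{enumerate}
Set
$$b_1:=H\circ w_1,\qquad b_l:=w_l-\phi_l\circ w_1\quad(l=2,\dots,N),\qquad g:=G\circ w_1.$$
The common zeros of $b_1,\dots,b_N$ are exactly the $p_k$, so $S(d)\subseteq\{p_0,p_1,\dots\}$ for all $d\in\mathrm P(R)$.

Let $d\in\mathrm P(R)$ and $p_k\in S(d)$. Then the germ of $d-g$ at $p_k$ is divisible by that of~$b_1$. By (i) and (ii), the germ of $d-c_k$ at $p_k$ is divisible by $(w_1-t_k)^{m_k}$. As $d$ omits $0$ and $1$, our choice of $m_k$ gives
\begin{equation}\label{near}
p_k\in S(d)\quad\Longrightarrow\quad d(p_k)=c_k\ \text{ and }\ |d-c_k|<\frac1{k+1}\ \text{ on }K_k.
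\end{equation}
For integers $c\ge2$, put $T_c:=\{p_k:c_k=c\}$. These sets are infinite and pairwise disjoint. If $p_l,p_k\in S(d)$ with $l<k$, then $p_l\in K_k$, so $|c_l-c_k|<1$ by \eqref{near}, and thus $c_l=c_k$. Hence each $S(d)$ is contained in some $T_c$.

Next, let $c\ge2$ be an integer, so $c\in\mathrm P(R)$. We claim that $S(c)=T_c$. The inclusion $\subseteq$ holds by \eqref{near}. Suppose $c_k=c$. Then $H_k(t):=H(t)/(t-t_k)^{m_k}$ is entire, $H_k(t_k)\ne0$, and $H_k\cdot(c-G)\in H\E$ by (ii). So $u:=H_k\circ w_1$ shows that $p_k\in S(c)$. This proves the claim.

It follows that the maximal members of $\{S(d):d\in\mathrm P(R)\}$ are exactly the $T_c$, and that $\{2,3,4,\dots\}\subseteq\Sigma(b,g)$. Conversely, let $d\in\Sigma(b,g)$, say $S(d)=T_c$. By \eqref{near} we have $|d-c|<1/(k+1)$ on $K_k$ for infinitely many $k$, and therefore $d=c$.
\end{proof}

\subsection*{Removing the parameters}
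Let $\mathrm I(R)$ be the set of elements of $R$ that lie in every set $\Sigma(b,g)$ which contains $2$ and is closed under $x\mapsto x+1$. We obtain $0$-definable subsets of $R$ as follows:
\begin{align*}
\mathrm Z(R)\ &:=\ \{x-y:\ x,y\in\mathrm I(R)\},\\
\mathrm Q(R)\ &:=\ \{x\in R:\ ax\in\mathrm Z(R)\text{ for some nonzero }a\in\mathrm Z(R)\},\\
\mathrm G(R)\ &:=\ \{x+jy:\ x,y\in\mathrm Q(R),\ j\in R,\ j^2=-1\},\\
\mathrm C(R)\ &:=\ \{f\in R:\ \text{for all $r\in\mathrm G(R)$, $f-r$ is zero or a unit of $R$}\}.
\end{align*}
By induction $\mathrm I(R)$ contains $2,3,4,\dots$. So in every function ring we have
$$\Z\subseteq\mathrm Z(R),\quad \Q\subseteq\mathrm Q(R),\quad \Q(i)\subseteq\mathrm G(R),\quad \mathrm Z(R)\subseteq\mathrm Q(R)\subseteq\mathrm G(R).$$

\begin{lemma}\label{const}
We have $\mathrm C(R)\subseteq\C$. If $\mathrm G(R)\subseteq\C$, then $\mathrm C(R)=\C$.
\end{lemma}

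\begin{proof}
A nonconstant $f\in R$ has open image, so it takes a value $r\in\Q(i)$. Then $f-r$ is neither zero nor a unit, so $f\notin\mathrm C(R)$. The second statement holds because $\C$ is a subfield of $R$.
\end{proof}

\begin{cor}\label{standard}
If $R=\Oh(Y)$ for an $n$-dimensional Stein manifold $Y$, then
$$\mathrm Z(R)=\Z,\qquad \mathrm Q(R)=\Q,\qquad \mathrm G(R)=\Q(i),\qquad \mathrm C(R)=\C.$$
\end{cor}

\begin{proof}
Proposition~\ref{integers} gives $\mathrm I(R)=\{2,3,4,\dots\}$, and hence the first three equalities. The last one follows from Lemma~\ref{const}.
\end{proof}

\section{Characterizing Stein Algebras}\label{char}

\noindent
In this section $R$ is a function ring on a complex manifold $X$, and $w\in R^N$, viewed also as a holomorphic map $X\to\C^N$. We formulate five first-order conditions (A1)--(A5) on the pair $(R,w)$. By the \emph{model case} we mean the case where $R=\Oh(Y)$ for a closed $n$-dimensional submanifold $Y$ of $\C^N$, and $w$ is the tuple of coordinate functions on $Y$.

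\subsection*{Constants and evaluation}
The first two conditions are:
\begin{enumerate}
\item[(A1)] $\mathrm G(R)\subseteq\mathrm C(R)$ and $\mathrm C(R)\ne R$;
\item[(A2)] for all $c\in\mathrm C(R)^N$ and $f\in R$ there is a $y\in\mathrm C(R)$ with $f-y\in(w-c)$.
\end{enumerate}
They hold in the model case, by Corollary~\ref{standard} and Lemma~\ref{points}.

\emph{Assume \textup{(A1)} and \textup{(A2)} in this subsection and the next.} Then $\mathrm C(R)=\C$ by Lemma~\ref{const}. In particular, $\mathrm Z(R)$ and $\mathrm Q(R)$ are subsets of $\C$. Put
$$Y_w\ :=\ \{c\in\C^N:\ 1\notin(w-c)\}.$$
For $c\in Y_w$ the ideal $(w-c)$ contains no nonzero constant, so the element $y$ in (A2) is unique; we denote it by $\hat f(c)$. This gives a $\C$-algebra morphism $f\mapsto\hat f$ from $R$ into the algebra of all functions $Y_w\to\C$. The set $Y_w$ and the relation $\hat f(c)=y$ are definable in $R$ from $w$. In the model case we have $Y_w=Y$ and $\hat f=f$.

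\begin{lemma}\label{eval}
We have $w(X)\subseteq Y_w$, and $f=\hat f\circ w$ for all $f\in R$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $c:=w(x)$. Every element of $(w-c)$ vanishes at $x$. Thus $1\notin(w-c)$, and $f-\hat f(c)$ vanishes at $x$.
\end{proof}

\subsection*{The real line}
Call a set $A\subseteq\C$ \emph{thin} if for every $g\in R\setminus\C$ there is a nonzero $h\in R$ such that $\hat h(c)=0$ for all $c\in Y_w$ with $\hat g(c)\in A$. For $A$ in a definable family this is a first-order condition on $w$ and the parameters of $A$.

\begin{lemma}\label{thin}
A thin set has no accumulation point in $\C$. In the model case the converse holds as well.
\end{lemma}

\begin{proof}
Suppose the thin set $A$ has an accumulation point $a\in\C$. By (A1) there is a nonconstant $g\in R$. Take $x_0\in X$ at which $dg\ne0$. Adding a constant to $g$, we arrange that $g(x_0)=a$. Take $h\ne0$ as in the definition of thinness. By Lemma~\ref{eval}, $h$ vanishes on $g^{-1}(A)$. Choose a coordinate polydisc centered at $x_0$ with $g-a$ as its first coordinate. On each slice obtained by fixing the other coordinates, the zeros of $h$ accumulate at the center. So $h$ vanishes on the polydisc, and hence on $X$, a contradiction.

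In the model case, suppose $A$ has no accumulation point in $\C$. Take a nonzero $H\in\E$ vanishing on $A$. For nonconstant $g\in R$, the function $h:=H\circ g$ vanishes on $g^{-1}(A)$, and $h\ne0$ since $g$ has open image.
\end{proof}

\noindent
Consider the set
$$L_w\ :=\ \mathrm Q(R)\ \cup\ \big\{\tau\in\C:\ \mathrm Z(R)+\tau\,\mathrm Z(R)\text{ is not thin}\big\},$$
which is definable in $R$ from $w$. If $\tau\in\R\setminus\Q$, then $\mathrm Z(R)+\tau\,\mathrm Z(R)$ contains the dense subset $\Z+\tau\Z$ of $\R$, so it is not thin. Therefore
\begin{equation}\label{contains}
\R\ \subseteq\ L_w\ \subseteq\ \C.
\end{equation}
In the model case $L_w=\R$: there $\mathrm Z(R)=\Z$ and $\mathrm Q(R)=\Q$, and for $\tau\notin\R$ the lattice $\Z+\tau\Z$ is thin by Lemma~\ref{thin}. So the model case satisfies our third condition:
\begin{enumerate}
\item[(A3)] $L_w$ is a proper subfield of $\mathrm C(R)$, and $\mathrm Z(R)$ is a thin subring of $L_w$.
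\end{enumerate}

\begin{prop}\label{absolute}
If \textup{(A1)}, \textup{(A2)}, \textup{(A3)} hold, then $\big(\mathrm C(R);L_w,\mathrm Z(R)\big)=\A$.
\end{prop}

\begin{proof}
We already know that $\mathrm C(R)=\C$. As $[\C:\R]=2$, we get $L_w=\R$ from \eqref{contains} and (A3). So $\mathrm Z(R)$ is a subring of $\R$, and by Lemma~\ref{thin} it has no accumulation point. If it contained an element outside $\Z$, it would contain the fractional part of that element, whose powers accumulate at $0$. Thus $\mathrm Z(R)=\Z$.
\end{proof}

\subsection*{The main theorem}
Any formula in the language of $\A$ can be read in $(R,w)$, with $\mathrm C(R)$, $L_w$, $\mathrm Z(R)$ in the roles of $\C$, $\R$, $\Z$. We do this for the formulas defining the absolute value and the objects $D$, $F$ from Lemma~\ref{code}. In this way the following become first-order conditions on $(R,w)$:
\begin{enumerate}
\item[(A4)] $Y_w$ is closed in $\C^N$, and for each $c\in Y_w$ there are $s_1,\dots,s_{N-n}\in D$ and an open ball about $c$ in which $Y_w$ is the common zero set of $F_{s_1},\dots,F_{s_{N-n}}$, the differentials of these functions at $c$ being linearly independent;
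\item[(A5)] for every $f\in R$ there is an $s\in D$ with $\hat f=F_s$ on $Y_w$, and for every $s\in D$ there is an $f\in R$ with $\hat f=F_s$ on $Y_w$.
\end{enumerate}
By Proposition~\ref{absolute}, these conditions have their literal meaning whenever (A1), (A2), (A3) hold. In particular, they hold in the model case, by (S3) and Lemma~\ref{code}.

Let $\sigma_n$ be the sentence saying that some $N$-tuple $w$ satisfies (A1)--(A5).

\begin{theorem}\label{main}
For a function ring $R$ on a complex manifold $X$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $R\models\sigma_n$;
\item[\textup{(ii)}] $R\equiv\Oh(Y)$ for some $n$-dimensional Stein manifold $Y$;
\item[\textup{(iii)}] there are an $n$-dimensional Stein manifold $Y$ and a holomorphic map $w\colon X\to Y$ such that $f\mapsto f\circ w$ is an isomorphism of $\Oh(Y)$ onto $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
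Clearly (iii) implies (ii). We have verified (A1)--(A5) in the model case. By (S1) this gives $\Oh(Y)\models\sigma_n$ for every $n$-dimensional Stein manifold $Y$, so (ii) implies~(i).

Assume (i), and take $w\in R^N$ satisfying (A1)--(A5). By Lemma~\ref{eval}, the set $Y:=Y_w$ contains $w(X)$, so it is nonempty. By (A4) it is a closed submanifold of $\C^N$ of pure dimension $n$, a priori not connected. By (A5) and Lemma~\ref{code}, the functions $\hat f$ with $f\in R$ are exactly the restrictions to $Y$ of the entire functions on~$\C^N$. By (S3) these are all the holomorphic functions on $Y$. Since $f=\hat f\circ w$, the map $f\mapsto\hat f$ is an isomorphism $R\to\Oh(Y)$, and its inverse is composition with $w$. Now $R$ is an integral domain, so $Y$ is connected. Hence $Y$ is a Stein manifold by (S1), and (iii) holds.
\end{proof}

\noindent
The map $w$ in (iii) need not be surjective: take for $X$ the unit disc and for $R$ the ring of restrictions of entire functions.

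\subsection*{Consequences}

\begin{cor}\label{comp}
Let $R$ be a function ring with $R\models\sigma_n$. Then $\Phi(f_1,\dots,f_k)\in R$ for all $f_1,\dots,f_k\in R$ and $\Phi\in\Oh(\C^k)$.
\end{cor}

\begin{proof}
With $Y$, $w$ as in Theorem~\ref{main}(iii) we have $f_l=g_l\circ w$ with $g_l\in\Oh(Y)$, and so $\Phi(f_1,\dots,f_k)=\Phi(g_1,\dots,g_k)\circ w\in R$.
\end{proof}

\begin{cor}\label{sub}
Let $X$ be a closed $n$-dimensional submanifold of $\C^k$. Then $\Oh(X)$ is the only function ring on $X$ that contains the coordinate functions and satisfies~$\sigma_n$. In particular, $\sigma_1$ holds in $\E$ and fails in every ring $R$ with $\C[z]\subseteq R\subsetneq\E$.
\end{cor}

\begin{proof}
The ring $\Oh(X)$ satisfies $\sigma_n$ by Theorem~\ref{main}. By Corollary~\ref{comp}, any ring as in the statement contains the restriction to $X$ of every entire function on $\C^k$, so it equals $\Oh(X)$ by (S3).
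\end{proof}

\noindent
The case $\Omega=\C$ of the next corollary answers Rubel's question.

\begin{cor}\label{rubel}
Let $\Omega\subseteq\C$ be a domain. The ring of differentially algebraic holomorphic functions on $\Omega$ is not elementarily equivalent to $\Oh(Y)$ for any Stein manifold $Y$ of positive dimension. In particular, $\E_{\mathrm{DA}}\not\equiv\E$.
\end{cor}

\begin{proof}
This function ring contains $z$. By H\"older's theorem~\cite{Hol}, $\Gamma$ is not differentially algebraic, so the ring does not contain $1/\Gamma(z)$. By Corollary~\ref{comp} it satisfies none of the sentences $\sigma_1,\sigma_2,\dots$.
\end{proof}

\noindent
Theorem~\ref{main} does not assert that a manifold as in (ii) also serves in (iii). For the classical domains it does:

\begin{cor}\label{domain}
Let $\Omega\subseteq\C^n$ be a Stein domain that is $0$-definable in $\A$, for example $\C^n$, the unit ball, or the unit polydisc. Then there is a sentence $\sigma_\Omega$ such that for every function ring $R$,
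$$R\models\sigma_\Omega\quad\Longleftrightarrow\quad R\equiv\Oh(\Omega)\quad\Longleftrightarrow\quad R\cong\Oh(\Omega)\text{ as $\C$-algebras.}$$
\end{cor}

\begin{proof}
Let $\sigma_\Omega$ say that there are $w$ satisfying (A1)--(A5) and $f_1,\dots,f_n$ such that $(\hat f_1,\dots,\hat f_n)$ maps $Y_w$ bijectively onto $\Omega$. By (S1) and the model case, $\Oh(\Omega)\models\sigma_\Omega$. Suppose $R\models\sigma_\Omega$, with witnesses $w,f_1,\dots,f_n$. The proof of Theorem~\ref{main} shows that $Y_w$ is an $n$-dimensional complex manifold and that $f\mapsto\hat f$ is a $\C$-algebra isomorphism $R\to\Oh(Y_w)$. A holomorphic bijection between complex manifolds of the same dimension is biholomorphic, so $\Oh(Y_w)\cong\Oh(\Omega)$ as $\C$-algebras. The remaining implications are clear.
\end{proof}

\noindent
We finish with the shortcut for $\E_{\mathrm{DA}}$ promised in the introduction. By Picard's theorem, in any function ring on $\C$ the constants are the $x$ such that each of $x$ and $x-1$ is zero or a unit. So one sentence can say that there are elements $w$ and $f\ne0$ such that:
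\begin{enumerate}
\item[(a)] for every $h$ and every constant $c$ there is a unique constant $\hat h(c)$ for which $w-c$ divides $h-\hat h(c)$;
\item[(b)] $\hat f(c)=c\,\hat f(c+1)$ for every constant $c$.
\end{enumerate}
This sentence holds in $\E$, with $w=z$ and $f=1/\Gamma$. Suppose it holds in $\E_{\mathrm{DA}}$. As in Lemma~\ref{eval} we get $h=\hat h\circ w$ for all $h$. Taking $h=z$ shows that $w$ is injective, hence affine. Then $1/\hat f$ is a nonzero differentially algebraic meromorphic solution of $y(z+1)=z\,y(z)$. But H\"older's theorem holds for all nonzero meromorphic solutions of this equation; see~\cite{HS}.

\end{document}
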